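\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\title[Linear Approximation]{A Simple Proof Of Dinh's Linear Approximation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mbf}{\mathbf}
\newcommand{\mf}{\mathfrak}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\begin{abstract}
Dinh proved that, over an excellent Henselian local ring containing a field, approximate solutions of a polynomial system can be corrected with a linear loss of precision, as long as the Jacobian ideal at these solutions contains a fixed ideal of dimension at most one. His proof rests on approximation theorems of Greenberg, Elkik and Popescu. We give a short proof that uses none of them and does not need the field.
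\end{abstract}

\maketitle


\section{Introduction}

Rings are commutative with identity, and $\NN=\{1,2,\ldots\}$. We always denote by $(R,\mf m)$ a Noetherian local ring; algebras over $R$ need not be Noetherian. A system $\mbf f=(f_1,\ldots,f_r)$ in $R[\mbf X]=R[X_1,\ldots,X_N]$ is regarded as a column vector. We write $(\mbf f)$ for the ideal it generates and $D\mbf f$ for its $r\times N$ Jacobian matrix. Inclusions and congruences involving vectors or matrices refer to their entries. If $E$ is an ideal of $R[\mbf X]$ and $\mbf a$ is a point with coordinates in an $R$-algebra, then $E(\mbf a)$ is the ideal of that algebra generated by the values $h(\mbf a)$, $h\in E$.

\begin{definition}({\it Linear approximation property})
The ring $R$ has the linear approximation property (LAP) if every system $\mbf f$ over $R$ admits a constant $c\in\NN$ as follows: whenever $n\in\NN$, $\mbf a\in R^N$ and $\mbf f(\mbf a)\subseteq\mf m^{cn}$, some $\mbf b\in R^N$ satisfies $\mbf f(\mbf b)=0$ and $\mbf b\equiv\mbf a\pmod{\mf m^n}$.
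\end{definition}

Greenberg (\cite{greenberg}) established LAP for excellent Henselian discrete valuation rings, and Rond (\cite{rond}) showed that it can fail in higher dimension. Elkik (\cite{elkik}) obtained a linear bound in any dimension for those $\mbf a$ at which a certain Jacobian ideal contains a fixed power of $\mf m$. For excellent Henselian rings containing a field, Dinh (\cite{dinh}) replaced this power of $\mf m$ by an ideal of dimension one. Versions of Elkik's results have been reproved in \cite{gr}, \cite{kpp} and \cite{bc}, but we know of no other proof of Dinh's theorem.

Dinh's argument quotes four results: Greenberg's theorem, Elkik's theorem, Elkik's lifting lemma for complete rings, and Artin approximation for excellent Henselian rings, which is a consequence of Popescu's desingularization theorem (\cite{popescu}). It connects them by lemmas on completion, on finite extensions, and on the Jacobian ideal of an enlarged system.

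The proof below needs none of these and assumes only standard commutative algebra. Its main step, Lemma~\ref{lift}, solves an arbitrary system by a single application of Hensel's lemma, so we never complete the ring. That lemma serves both for dimension one and for the induction on the dimension. No coefficient field is chosen, so the theorem also holds in mixed characteristic.

Several ideas are borrowed. Induction modulo a power of one element, controlled by the Artin--Rees lemma, is the scheme of Elkik and Dinh, and the use of extra variables to express ideal membership is taken from \cite{dinh}. The ideal $E_{\mbf f}$ below is a matrix form of one used by Gabber and Ramero (\cite[Section 5.4]{gr}). Lemma~\ref{lift} is a Henselian version of Elkik's lemma, and the substitution in its proof goes back to Tougeron (\cite{tougeron}); compare \cite[Section 5.4]{gr} and \cite[Proposition 3]{kpp}. What shortens that proof is the correction term in \eqref{taylor}, which we have not seen elsewhere. Lemma~\ref{smooth} is a form of the known zero-dimensional case of desingularization (compare \cite[Tag 07CM]{stacks}), proved here directly. The ultrafilter argument in dimension one adapts the proof of Greenberg's theorem by Becker, Denef, Lipshitz and van den Dries (\cite{bdld}; see also Moret-Bailly \cite{mb}).

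Section 2 contains the statement and the whole proof.


\section{Main Theorem}

We first recall the notions that enter the statement.

\begin{definition}(Elkik \cite{elkik})
The ideal $H_{\mbf f}\subseteq R[\mbf X]$ is generated by the products $\delta u$ where, for some subsystem $\mbf g=(f_{i_1},\ldots,f_{i_p})$ of $\mbf f$, the polynomial $\delta$ is a $p$-minor of $D\mbf g$ and $u\in R[\mbf X]$ satisfies $u\mbf f\subseteq(\mbf g)$. We allow $p=0$, with $\delta=1$; this can only enlarge $H_{\mbf f}$.
\end{definition}

\begin{definition}
The ring $R$ is Henselian if Hensel's lemma holds for square systems: when $r=N$, $\mbf f(\mbf a)\subseteq\mf m$ and $D\mbf f(\mbf a)$ is invertible, $\mbf f$ has a zero in $R^N$ congruent to $\mbf a$ modulo $\mf m$.
\end{definition}

\begin{theorem}\label{main}
Let $(R,\mf m)$ be an excellent Henselian local ring, $J$ an ideal with $\dim R/J\leq1$ (possibly $J=R$), and $\mbf f$ a system in $R[\mbf X]$. There is $c\in\NN$ such that, whenever $n\in\NN$ and $\mbf a\in R^N$ satisfy
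$$
\mbf f(\mbf a)\subseteq\mf m^{cn}
\quad\text{and}\quad
(\mbf f(\mbf a))+H_{\mbf f}(\mbf a)\supseteq J,
$$
some $\mbf b\in R^N$ satisfies $\mbf f(\mbf b)=0$ and $\mbf b\equiv\mbf a\pmod{\mf m^n}$.
\end{theorem}

Dinh's theorem \cite[Theorem 2.4]{dinh} is the case in which $R$ contains a field and $J=(t_1,\ldots,t_{d-1})$, where $d=\dim R$ and each $t_i$ avoids the minimal primes of $(t_1,\ldots,t_{i-1})$. Indeed, either $J=R$ or each $t_i$ lowers the dimension of the quotient, so $\dim R/J\leq1$.

Besides the lemmas of Nakayama and Artin--Rees, we use the following standard facts.

\begin{enumerate}
\item[(A)] Nonzero quotients of an excellent Henselian local ring are excellent and Henselian. If such a ring is a one-dimensional domain, its integral closure $V$ in a finite extension of its fraction field is a finite module, by excellence. By the Henselian property $V$ is local, so it is a discrete valuation ring (\cite[Tags 07QV, 04GG]{stacks}).

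\item[(B)] A field extension $L/K$ is separable if and only if $K'\otimes_KL$ is reduced for every finite extension $K'/K$. Let $\mf n$ be a prime of $K[Z_1,\ldots,Z_l]$ whose residue field $\kappa$ is separable over $K$. Then the gradient induces an injection $(\mf n/\mf n^2)\otimes\kappa\to\kappa^l$ (\cite[\S26 and Theorems 25.2, 26.9]{matsumura}).
\end{enumerate}

We shall need three lemmas. The first isolates the only property of $H_{\mbf f}$ that is used for solving equations. Let $E_{\mbf f}$ be the set of $h\in R[\mbf X]$ for which there is an $N\times r$ matrix $B$ over $R[\mbf X]$ with
\begin{equation}\label{defE}
h\,\mbf f\equiv (D\mbf f)B\,\mbf f\pmod{(\mbf f)^2}.
\end{equation}
This condition is linear in $(h,B)$, so $E_{\mbf f}$ is an ideal. The condition persists on passing to a quotient of $R$.

\begin{lemma}\label{HE}
We have $(\mbf f)+H_{\mbf f}\subseteq E_{\mbf f}$.
\end{lemma}

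\begin{proof}
For $h\in(\mbf f)$ take $B=0$. Let $\mbf g,\delta,u$ be as in the definition of $H_{\mbf f}$, and write $u\mbf f=C\mbf g$ for a matrix $C$. Differentiating gives $u\,D\mbf f\equiv C\,D\mbf g\pmod{(\mbf f)}$. Cramer's rule gives a matrix $W$ with $(D\mbf g)W=\delta\,\Id$. Multiplying the congruence by $W\mbf g$, we get
$$
(D\mbf f)\,uW\mbf g\equiv\delta\,C\mbf g=\delta u\,\mbf f\pmod{(\mbf f)^2}.
$$
Since $\mbf g$ is part of $\mbf f$, the vector $uW\mbf g$ has the form $B\mbf f$.
\end{proof}

The next lemma produces exact solutions. Its hypothesis $(0:t)=(0:t^2)$ holds for all sufficiently high powers of any element of $R$.

\begin{lemma}\label{lift}
Let $R$ be Henselian, $I\subseteq\mf m$ an ideal, and $t\in R$ an element with $(0:t)=(0:t^2)$. If $\mbf a\in R^N$ satisfies $\mbf f(\mbf a)\subseteq t^2I$ and $t\in E_{\mbf f}(\mbf a)$, then $\mbf f$ has a zero $\mbf b\in R^N$ with $\mbf b\equiv\mbf a\pmod{tI}$.
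\end{lemma}

\begin{proof}
Choose $h$ and $B$ as in \eqref{defE} with $h(\mbf a)=t$, and put $Q=h\,\Id-(D\mbf f)B$. Then $Q\mbf f\subseteq(\mbf f)^2$. Differentiating gives $Q\,D\mbf f\subseteq(\mbf f)$, and multiplying by $B$ gives $hQ-Q^2\subseteq(\mbf f)$.

Write $\mbf f(\mbf a)=t^2\mbf e$ with $\mbf e\subseteq I$. Let $\mbf Y$ be a column of $r$ new variables and put $\mbf x=\mbf a+tB(\mbf a)\mbf Y$. Since $D\mbf f(\mbf a)B(\mbf a)+Q(\mbf a)=t\,\Id$, Taylor's formula yields
\begin{equation}\label{taylor}
\mbf f(\mbf x)+t\,Q(\mbf x)\mbf Y=t^2\big(\mbf e+\mbf Y+\mbf q(\mbf Y)\big)
\end{equation}
for some $\mbf q\subseteq(\mbf Y)^2$. By Hensel's lemma the square system $\mbf e+\mbf Y+\mbf q(\mbf Y)$ has a zero $\mbf y\subseteq\mf m$. Then $(\mbf y)\subseteq I+\mf m(\mbf y)$, so $\mbf y\subseteq I$ by Nakayama's lemma.

Put $\mbf b=\mbf a+tB(\mbf a)\mbf y$ and $\mf a=(\mbf f(\mbf b))$. By \eqref{taylor} we have $\mbf f(\mbf b)=-tQ(\mbf b)\mbf y$. Hence $\mf a\subseteq tI$ and
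$$
h(\mbf b)\,\mbf f(\mbf b)=(Q\mbf f)(\mbf b)-t\,(hQ-Q^2)(\mbf b)\,\mbf y
\subseteq\mf a^2+tI\mf a=tI\mf a.
$$
As $h(\mbf b)\equiv t\pmod{tI}$, it follows that $t\mf a\subseteq I\cdot t\mf a$, so $t\mf a=0$ by Nakayama's lemma. Thus $\mf a\subseteq(t)\cap(0:t)$, which is zero because $(0:t)=(0:t^2)$.
\end{proof}

In dimension one the theorem assumes nothing about $H_{\mbf f}$. We shall make this ideal large by adding variables and equations.

\begin{lemma}\label{smooth}
Let $\Lambda$ be a flat $R$-algebra, and let $\mf q_1,\ldots,\mf q_s$ be primes of $\Lambda$ lying over distinct minimal primes $\mf p_1,\ldots,\mf p_s$ of $R$. Suppose that each $\Lambda_{\mf q_i}/\mf p_i\Lambda_{\mf q_i}$ is a field, separable over the fraction field of $R/\mf p_i$. If $\mbf a\in\Lambda^N$ is a zero of $\mbf f$, then there are a system $\mbf g$ over $R$ containing $\mbf f$, in finitely many more variables, and a zero $(\mbf a,\mbf a')$ of $\mbf g$ over $\Lambda$, such that $H_{\mbf g}(\mbf a,\mbf a')\not\subseteq\mf q_i$ for all $i$.
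\end{lemma}

\begin{proof}
Write $\Lambda=S/G$, where $S=R[\mbf X,\mbf Y]$, the set of variables $\mbf Y$ may be infinite, and $\mbf X$ maps to $\mbf a$. Let $S_i$ be the localization of $S$ at the preimage of $\mf q_i$. Fix $i$ for the moment. Put $\mf p=\mf p_i$, and let $K\subseteq L$ be the residue fields of $R_{\mf p}$ and $S_i$. By hypothesis the maximal ideal of $S_i$ is $GS_i+\mf pS_i$, and flatness gives $GS_i\cap\mf pS_i=\mf pGS_i$.

Call a finite sequence in $G$ \emph{independent} if its gradients, evaluated in $L$, are linearly independent. We claim that for each $m\geq0$ there is an independent sequence $\mbf v$ with
$$
\mbf f\subseteq(\mbf v)S_i+\mf p^mGS_i.
$$
For $m=0$ take the empty sequence. Given $\mbf v$ for some $m$, choose a finite $\mbf w\subseteq G$ with $\mbf f\subseteq(\mbf v)S_i+\mf p^m(\mbf w)S_i$. Let $\mbf Z$ be the finite set of variables occurring in $\mbf v$ and $\mbf w$, and let $\mf n$ be the kernel of $K[\mbf Z]\to L$. Its residue field lies in $L$, so it is separable over $K$. By (B) and Nakayama's lemma, we can append elements of $\mf n$ to the image of $\mbf v$ to get generators of $\mf nK[\mbf Z]_{\mf n}$ with independent gradients. Each appended element lies in the maximal ideal of $S_i/\mf pS_i$, so up to a unit it is the image of an element of $G$; the unit only rescales its gradient. Thus $\mbf v$ extends to an independent sequence $\mbf v'$ with
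$$
\mbf w\subseteq\big((\mbf v')S_i+\mf pS_i\big)\cap GS_i=(\mbf v')S_i+\mf pGS_i.
$$
This $\mbf v'$ proves the claim for $m+1$.

Since $\mf p_iS_i$ is nilpotent, we obtain for each $i$ a sequence $\mbf v_i\subseteq G$, independent at $\mf q_i$, with $\mbf f\subseteq(\mbf v_i)S_i$. Multiply $\mbf v_i$ by a high power of an element of $R\setminus\mf p_i$ lying in all the other $\mf p_j$. This preserves both properties and makes $\mbf v_i$ vanish in $S_j$ for $j\neq i$. The system $\mbf g=(\mbf f,\mbf v_1,\ldots,\mbf v_s)\subseteq G$ then satisfies $(\mbf g)S_i=(\mbf v_i)S_i$. So there are $u_i\in S$ with $u_i\mbf g\subseteq(\mbf v_i)$ and a maximal minor $\delta_i$ of $D\mbf v_i$, both units in $S_i$. Keep only $\mbf X$ and the finitely many variables involved in these data, and let $\mbf a'$ be the image of the new variables in $\Lambda$. Then $\delta_iu_i\in H_{\mbf g}$, and its value at $(\mbf a,\mbf a')$ is not in $\mf q_i$.
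\end{proof}

We can now settle the case that starts the induction.

\begin{theorem}\label{dim1}
Every excellent Henselian local ring $R$ of dimension at most $1$ has LAP.
\end{theorem}

\begin{proof}
If $\dim R=0$, take $c$ with $\mf m^c=0$. Otherwise choose a parameter $x$ with $(0:x)=(0:x^2)$; its positive powers have the same property. Since $xR$ is $\mf m$-primary, it suffices to prove the assertion with $xR$ in place of $\mf m$. Suppose that it fails for $\mbf f$. Then for each $c\in\NN$ there are a positive power $t_c$ of $x$ and a point $\mbf a_c\in R^N$ such that $\mbf f(\mbf a_c)\subseteq t_c^{\,c}R$, but no zero of $\mbf f$ is congruent to $\mbf a_c$ modulo $t_c$.

Fix a nonprincipal ultrafilter on $\NN$, and let ``almost all $c$'' refer to it. For a finite $R$-module $M$, let $P(M)\subseteq M^{\NN}$ consist of the sequences $(z_c)$ such that, for each $k$, we have $z_c\in t_c^kM$ for almost all $c$. Put $\Lambda=R^{\NN}/P(R)$, and let $T\in\Lambda$ and $\mbf a\in\Lambda^N$ be the classes of $(t_c)$ and $(\mbf a_c)$. Then $x$ divides $T$, and $\mbf f(\mbf a)=0$.

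Given $(z_c)\in P(M)$, let $k_c\in\{0,\ldots,c\}$ be largest with $z_c\in t_c^{k_c}M$. Then $(t_c^{k_c})\in P(R)$, so $P(M)=P(R)M^{\NN}$. Also $M\otimes_RR^{\NN}=M^{\NN}$, because $M$ is finitely presented. Therefore
\begin{equation}\label{tensor}
M\otimes_R\Lambda=M^{\NN}/P(M).
\end{equation}
For an ideal $\mf a$ of $R$, the Artin--Rees lemma gives $l$ with $\mf a\cap t_c^{k+l}R\subseteq t_c^k\mf a$ for all $k$ and $c$. Thus $\mf a^{\NN}\cap P(R)=P(\mf a)$. By \eqref{tensor} the map $\mf a\otimes_R\Lambda\to\Lambda$ is injective, so $\Lambda$ is flat.

Let $\mf p$ be a minimal prime of $R$, let $K$ be the fraction field of $R/\mf p$, and let $V$ be the integral closure of $R/\mf p$ in a finite extension $K'$ of $K$. By (A) and \eqref{tensor}, $V$ is a discrete valuation ring and $V\otimes_R\Lambda=V^{\NN}/P(V)$. In this ring $T$ is not nilpotent, since $x$ is a nonzero nonunit of $V$. Moreover every nonzero element divides a power of $T$. Indeed, if $(z_c)\notin P(V)$, then for some $k$ and almost all $c$ we have $z_c\notin t_c^kV$, and so $z_c$ divides $t_c^k$. Hence
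$$
(V\otimes_R\Lambda)[1/T]=K'\otimes_R\Lambda[1/T]
$$
is a field. Taking $K'=K$, we see that $L=\Lambda[1/T]/\mf p\Lambda[1/T]$ is a field. Letting $K'$ vary, we see that $L$ is separable over $K$.

The primes of $R$ not containing $x$ are the minimal ones. So the primes of $\Lambda$ not containing $T$ lie over the minimal primes of $R$, exactly one over each, and Lemma~\ref{smooth} applies to them. It gives a system $\mbf g$ containing $\mbf f$ and a zero $(\mbf a,\mbf a')$ of $\mbf g$ such that $T^k\in H_{\mbf g}(\mbf a,\mbf a')$ for some $k\in\NN$. Represent $\mbf a'$ by a sequence $(\mbf a'_c)$. For almost all $c$,
$$
\mbf g(\mbf a_c,\mbf a'_c)\subseteq t_c^{2k+1}R
\quad\text{and}\quad
t_c^k\in H_{\mbf g}(\mbf a_c,\mbf a'_c)+t_c^{k+1}R.
$$
Since $t_c\in\mf m$, the second relation gives $t_c^k\in H_{\mbf g}(\mbf a_c,\mbf a'_c)$. Lemmas~\ref{HE} and~\ref{lift}, with $t=t_c^k$ and $I=t_cR$, now give a zero of $\mbf g$ congruent to $(\mbf a_c,\mbf a'_c)$ modulo $t_c$. Its first $N$ coordinates form a zero of $\mbf f$, contrary to the choice of $\mbf a_c$.
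\end{proof}

It remains to pass to higher dimension. We carry the condition on $J$ along in the conclusion, so that the inductive step leaves the system unchanged.

\begin{proof}[Proof of Theorem \ref{main}]
We prove the following statement by induction on $\dim R$. By Lemma~\ref{HE}, the theorem follows on taking $E=(\mbf f)+H_{\mbf f}$.

\smallskip
\noindent\emph{For every ideal $E\subseteq E_{\mbf f}$ there is $c\in\NN$ such that, for all $n\in\NN$, each $\mbf a\in R^N$ with $\mbf f(\mbf a)\subseteq\mf m^{cn}$ and $J\subseteq E(\mbf a)$ is congruent modulo $\mf m^n$ to a zero $\mbf b$ of $\mbf f$ with $J\subseteq E(\mbf b)$.}
\smallskip

Suppose $\dim R\leq1$. Choose generators $s_i$ of $J$ and $h_j$ of $E$. The condition $J\subseteq E(\mbf a)$ says that the polynomials $s_i-\sum_jY_{ij}h_j(\mbf X)$ have a common zero $(\mbf a,\mbf y)$. So it suffices to apply Theorem~\ref{dim1} to $\mbf f$ together with these polynomials.

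Suppose $\dim R\geq2$. Since $\dim R/\mf mJ\leq1$, prime avoidance gives $t\in\mf mJ$ with $\dim R/(t)<\dim R$. Replace $t$ by a power so that $(0:t)=(0:t^2)$. Let $c'$ be the constant given by induction for the images of $\mbf f$, $E$ and $J$ over $R/(t^2)$. By the Artin--Rees lemma there is $k$ with $(t^2)\cap\mf m^{n+k}\subseteq t^2\mf m^n$ for all $n$. We show that $c=c'(k+1)$ works.

Let $\mbf f(\mbf a)\subseteq\mf m^{cn}\subseteq\mf m^{c'(n+k)}$ and $J\subseteq E(\mbf a)$. By the choice of $c'$ there is $\mbf a'\in R^N$ with
$$
\mbf a'\equiv\mbf a\pmod{\mf m^{n+k}},\qquad
\mbf f(\mbf a')\subseteq(t^2),\qquad
J\subseteq E(\mbf a')+(t^2).
$$
As $t\in\mf mJ$, Nakayama's lemma gives $J\subseteq E(\mbf a')$; in particular $t\in E_{\mbf f}(\mbf a')$. Also $\mbf f(\mbf a')\subseteq(t^2)\cap\mf m^{n+k}\subseteq t^2\mf m^n$. By Lemma~\ref{lift}, $\mbf f$ has a zero $\mbf b\equiv\mbf a'\pmod{t\mf m^n}$. Then $\mbf b\equiv\mbf a\pmod{\mf m^n}$ and $J\subseteq E(\mbf b)+(t)$. Nakayama's lemma again gives $J\subseteq E(\mbf b)$.
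\end{proof}

\noindent\textbf{Example}. Dinh's example extends to mixed characteristic. Let $R=\mathbb Z_p[[T]]$ and $f=g(\mbf X)+tY$, with $g\in R[\mbf X]$ and $0\neq t\in R$. Since $t=\partial f/\partial Y\in H_f$, Theorem~\ref{main} with $J=(t)$ gives a linear bound for all approximate solutions of $f$.


\end{document}
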